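\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\p}{{\mathbb P}}
\newcommand{\pj}{{{\mathbb P}^1}}
\newcommand{\pii}{{{\mathbb P}^2}}
\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\piv}{{{\mathbb P}^4}}
\newcommand{\sce}{\mathscr{E}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\sck}{\mathscr{K}}
\newcommand{\scl}{\mathscr{L}}
\newcommand{\scm}{\mathscr{M}}
\newcommand{\scp}{\mathscr{P}}
\newcommand{\scq}{\mathscr{Q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ra}{\rightarrow}
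\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Bs}{Bs}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\vskip2mm\noindent{\bf #1}\quad}

\begin{document}

\title[Nef vector bundles with $c_1=4$]{Nef vector bundles on $\p^n$,
$n\geq 3$, with $c_1 = 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the nef vector bundles with first Chern class $4$ on the
projective $n$-space for all $n\geq 3$. Apart from explicit extensions of
trivial bundles on the projective 3-space, they are globally generated. Thus,
for $n \geq 3$, the classification theorem of Anghel, Coand\u{a} and Manolache
holds with ``nef'' in place of ``globally generated''. We also settle the case
that this theorem leaves undetermined: for a 4-instanton $F$, the bundle $F(2)$
is globally generated if and only if $F$ has no jumping line of order $\geq 3$
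and no jumping twisted cubic of order $\geq 7$. The condition on cubics cannot
be omitted, which answers a question of the same authors in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Positive vector bundles with small first Chern class $c_1$ on $\p^n$ have been
classified under two hypotheses. For \emph{globally generated} bundles, the
case $c_1\leq 3$ is due to Sierra and Ugaglia and to Anghel and Manolache (see
\cite[Thm.~0.1]{acm}). Anghel, Coand\u{a} and Manolache then treated $c_1=4$ in
\cite[Thm.~0.2]{acm} and $c_1=5$ in \cite{acm3}, \cite{acm4}. For the larger
class of \emph{nef} bundles, Peternell, Szurek and Wi\'sniewski \cite{psw}
treated $c_1\leq 2$ and Ohno \cite{oh} treated $c_1=3$, up to three cases of
undecided existence. The results known to us about nef bundles with $c_1=4$
assume that the projectivization is a weak Fano manifold and that either the
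rank is 2 (Yasutake \cite{ya}) or the base is a threefold (Fukuoka, Hara and
Ishikawa \cite[\S4]{fhi}).

The theorem \cite[Thm.~0.2]{acm} lists, in sixteen items, the indecomposable
globally generated bundles $E$ with $c_1=4$ and $\tH^i(E^\ast)=0$, $i=0,1$. We
improve it in two ways. The first is to weaken the hypothesis.

\begin{thm}\label{T:main}
Let $E$ be a vector bundle on $\p^n$, $n\geq 3$, with $c_1=4$. Then $E$ is nef
if and only if one of the following, mutually exclusive, conditions holds:
\begin{enumerate}
\item[(i)] $E$ is globally generated;
\item[(ii)] $n=3$ and there is a non-split exact sequence
\[
0\lra E_0\lra E\lra t\sco_\piii\lra 0,
\]
where $E_0$ is the kernel of an epimorphism $4\sco_\piii(2)\ra\sco_\piii(4)$,
or the quotient of such a kernel by a trivial line subbundle.
\end{enumerate}
In particular, for $n\geq3$, the statement of \cite[Thm.~0.2]{acm} remains true
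when ``globally generated'' is replaced by ``nef''.
\end{thm}

Case (ii) does occur, because $\h^1(E_0)=1$. The theorem does not extend to
$n=2$, and we do not classify the nef bundles there: add $\sco_\pii(1)$ to one
of the nef, non globally generated bundles with $c_1=3$ from \cite{oh}.

Five items of the list in \cite{acm}, namely (v), (x), (xii), (xiii) and (xiv),
refer to the ``general'' member of a family. By Theorem~\ref{T:main}, a member
of any of these families is globally generated precisely when it is nef. For
four of them explicit conditions are given in \cite{acm}; in item (v) this is
the theorem of Gruson and Skiti \cite{gs} on 3-instantons. The exception is
item (x), where $E=F(2)$ with $F$ a 4-instanton. Globally generated bundles of
this form exist (see \cite{da}, \cite{ce}, \cite{acm2}), but their
characterization is left open at the beginning of \cite[\S6]{acm} and again in
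\cite{acm2}. Our second result provides it. We call a nonsingular rational
curve $C\subset\piii$ \emph{jumping of order} $a$ for $F$ if
$F_C\simeq\sco_\pj(a)\oplus\sco_\pj(-a)$, $a>0$.

\begin{thm}\label{T:inst}
For a $4$-instanton $F$ the following are equivalent:
\begin{enumerate}
\item[(i)] $F(2)$ is globally generated;
\item[(ii)] $F(2)$ is nef;
\item[(iii)] $F$ has no jumping line of order $\geq3$ and no jumping twisted
cubic of order $\geq7$.
\end{enumerate}
If $F$ has no jumping line of order $\geq 3$ then $\tH^0(F(1))=0$ and
$\tH^1(F(2))=0$, and either $F(2)$ is globally generated or there is an exact
sequence
\begin{equation}\label{E:special}
0\lra N(-2)\lra 4\sco_\piii\lra F(2)\lra \scm\lra 0,
\end{equation}
with $N$ a nullcorrelation bundle and $\scm$ the line bundle of degree $-1$ on a
twisted cubic. The $4$-instantons of the latter kind form a non-empty
irreducible family of dimension $28$.
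\end{thm}

It is asked in \cite[\S6]{acm} whether $\tH^1(F(2))=0$ and the absence of
jumping lines of order $\geq3$ suffice for global generation. The moduli space
of 4-instantons has dimension 29, so the counterexamples occur in codimension 1.
In terms of space curves one gets:

\begin{cor}\label{C:octic}
A nonsingular connected elliptic curve of degree $8$ in $\piii$ is cut out, as a
scheme, by quartics if and only if it has no $5$-secant line and no $13$-secant
twisted cubic. There are such curves with a $13$-secant twisted cubic and
without $5$-secant lines.
\end{cor}

We prove Theorem~\ref{T:main} on the projectivization of $E$. For big bundles on
$\piii$ we cut it down to a K3 surface. This is the method of \cite[\S4]{fhi},
our step overlaps with the results there, and we claim no novelty for it. For
the other bundles on $\piii$ we show that a base locus would be a connected
component of an intersection of tautological divisors, and that this
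intersection would then have too many components. On $\piv$ we use restriction
to hyperplanes and Fujita's $\Delta$-genus. For Theorem~\ref{T:inst}, the
syzygies of the module $\tH^1_\ast(F)$ are used to show that the cokernel of
the evaluation morphism of $F(2)$ has no cohomology and lives on a curve of
small degree.

\begin{notation}
The base field $k$ is algebraically closed of characteristic 0 and
$S=k[X_0,\ldots,X_n]$. We write $m\sce$ for the direct sum of $m$ copies of a
sheaf $\sce$, $\sce_Y$ for its restriction to $Y$, and $\sce(x)$ for its reduced
stalk at $x$. A sheaf is \emph{acyclic} if all its cohomology groups, including
$\tH^0$, vanish. Twisted cubics are nonsingular. An $m$-secant of a curve meets
it in a finite scheme of length $\geq m$.
\end{notation}

\section{Preliminaries}\label{S:prelim}

Let $E$ be a nef vector bundle of rank $r\geq2$ on $\p^n$ with $c_1=4$. Let
$\pi:X\ra\p^n$ be the bundle of its 1-dimensional quotients, $\xi$ the
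tautological class and $\eta$ the pull-back of the hyperplane class. Then $\xi$
and $\eta$ are nef, $a\xi+b\eta$ is ample for $a,b>0$, and
\[
-K_X=r\xi+(n-3)\eta .
\]
$E$ is globally generated iff $\Bs|\xi|=\emptyset$. For $i\leq n$, the Segre
numbers $s_i:=\xi^{r-1+i}\eta^{n-i}\geq0$ are
\begin{gather*}
s_1=4,\quad s_2=16-c_2,\quad s_3=64-8c_2+c_3,\\
s_4=256-48c_2+c_2^2+8c_3-c_4 .
\end{gather*}
We say that $E$ is \emph{big} if $\xi$ is, that is, if $s_n>0$. A big divisor
stays big on a general member of $|\eta|$, so $s_n>0$ implies $s_{n-1}>0$. The
Schur polynomials of a nef bundle are non-negative \cite[Thm.~2.5]{dps}, hence
$c_2\geq0$, $c_3\geq0$ and $c_4\leq4c_3$. Riemann-Roch (see
\cite[Thms.~4.5 and 7.3]{acm}) gives
\begin{equation}\label{E:rr}
\begin{aligned}
&\chi(E)=r-2+s_2,\quad \chi(E(-1))=s_2-6 &&\text{on }\pii,\\
&\chi(E)=r+2+s_3/2 &&\text{on }\piii,\\
&12\chi(E(-1))=2s_4+s_3-(12-c_2)(13-c_2) &&\text{on }\piv.
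\end{aligned}
\end{equation}

\begin{lemma}\label{L:nef}
\emph{(a)} $\tH^i(E(l))=0$ for $i>0$ and $l\geq 4-n$. If $E$ is big, this also
holds for $l=3-n$.

\emph{(b)} If $E$ is not big then $\tH^0(E(-1))=0$.

\emph{(c)} If $G$ is any nef vector bundle on $\p^n$, every non-zero morphism
$G\ra\sco_\p$ is an epimorphism with nef kernel.
\end{lemma}

\begin{proof}
(a) Apply Kawamata-Viehweg vanishing, using
$\xi+l\eta-K_X=(r+1)\xi+(l+n-3)\eta$.

(b) If $\xi-\eta$ is effective then $2\xi=(\xi-\eta)+(\xi+\eta)$ is big.

(c) A section of $G^\ast$ that vanishes at a point vanishes on every line
through that point. The kernel of an epimorphism $G\ra\sco_\p$ is a quotient of
$\bigwedge^2G$.
\end{proof}

\begin{remark}\label{R:tools}
We shall use the following known results.

(a) (Bilinear map lemma, \cite[Lemma~5.1]{ha}.) If $A,B\neq0$ and a bilinear map
$A\times B\ra C$ sends pairs of non-zero vectors to non-zero vectors, then
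$\dim C\geq\dim A+\dim B-1$.

(b) (Ambro \cite[Main Theorem]{am}.) Let $A$ be a nef and big Cartier divisor on
a projective klt variety $Y$, with $-K_Y\equiv tA$, $t>0$ and $t>\dim Y-3$. Then
$|A|\neq\emptyset$ and its general member is normal and klt.

(c) (Saint-Donat \cite{sd}; see \cite[Ch.~2, Cor.~3.15]{hu}.) If a nef and big
divisor $L$ on a K3 surface has base points, then $|L|=B+|gT|$, where $g\geq2$,
$|T|$ is an elliptic pencil, $B$ is a nonsingular rational curve and
$B\cdot T=1$.

(d) (Fujita \cite[Thm.~4.2]{fu}.) If $A$ is an ample line bundle on a projective
variety of dimension $m$ and $\h^0(A)=m+A^m$, then $A$ is globally generated.

(e) (See the first page of \cite{acm2}.) Let $F$ be a rank 2 vector bundle on
$\piii$ with $c_1(F)=0$ and $F(-2)$ acyclic. Then $F$ is an instanton of charge
$c_2(F)\geq1$, or $F\simeq2\sco_\piii$, or
$F\simeq\sco_\piii(1)\oplus\sco_\piii(-1)$.

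(f) (See \cite[Lecture~9]{hs}.) Consider a $2\times3$ matrix of linear forms on
$\piii$ such that every non-trivial linear combination of its rows has linearly
independent entries. Then its maximal minors define a twisted cubic, whose
points are the zero loci of these combinations.
\end{remark}

\section{The case of big bundles on $\piii$}\label{S:big}

As explained in the Introduction, this section follows the approach of
\cite[\S4]{fhi}. We give the whole argument, since we need it in every rank and
for every positive value of $s_3$.

\begin{prop}\label{P:big}
A nef and big vector bundle $E$ on $\piii$ with $c_1=4$ is globally generated.
\end{prop}

\begin{proof}
Here $\dim X=r+2$ and $-K_X=r\xi$. Let $\sigma:r\sco_\piii\ra E$ be given by $r$
general sections and let $\Sigma\subset X$ be their zero scheme. Apply
Remark~\ref{R:tools}(b) $r$ times. By Kawamata-Viehweg vanishing, each
successive section is connected and has $\tH^1(\sco)=0$, so $|\xi|$ restricts to
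a complete linear system at each step. Hence $\Sigma$ is a K3 surface with
rational double points, and $|\xi|$ and $|\xi_\Sigma|$ have the same base scheme.
The fibres of $\Sigma\ra\piii$ are linear spaces and $\eta^2\cdot\Sigma=4$, so
$\Sigma$ maps birationally onto the quartic $\det\sigma=0$.

Assume that $\Bs|\xi|\neq\emptyset$. On the minimal resolution of $\Sigma$ write
$\xi=B+gT$ as in Remark~\ref{R:tools}(c), with $T$ general in its pencil. $T$
maps birationally onto a curve $C\subset\piii$, so $\eta T\geq3$ and
$s_2=\eta B+g\,\eta T\geq3g$. Since
\[
2g-2=s_3=c_3+8s_2-64\geq 8s_2-64\geq 24g-64,
\]
one has $g=2$ and $6\leq s_2\leq8$. Two cases remain.

\step{Case 1.} $\eta T=3$.

\vskip2mm\noindent
Then $C\simeq T$ is a cubic in a plane $H$, and $\scl:=\sco_T(\xi)$ is a
quotient of $E_H$ of degree 1. The kernel $E'$ of $E_H\ra\scl$ is locally free
with $c_1(E')=1$, and $\sigma$ induces a monomorphism $r\sco_H\ra E'$. Its
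determinant is a linear form, so its cokernel is $\sco_L(a)$ for a line $L$.
Dualizing, $\sco_L(1-a)$ is a quotient of $r\sco_H$, hence $a\leq1$. Therefore
$\chi(E_H(-1))=\chi(\scl(-1))+\chi(\sco_L(a-1))=a-2<0$. This contradicts
\eqref{E:rr}.

\step{Case 2.} $\eta T=4$ \emph{and} $\eta B=0$.

\vskip2mm\noindent
Since $\xi B=0$ too, $B$ is contracted to a point $p\in\Sigma$. Any other
exceptional curve $B'$ satisfies $0=\xi B'=BB'+2TB'$, so it does not meet $B$.
Thus $p$ is an ordinary double point and
$\fm_p/\fm_p^2\simeq\tH^0(\sco_B(-B))$. As $|2T|$ cuts on $B$ the complete
system of degree 2, the sections of $\xi_\Sigma$ generate $\fm_p$. So the base
scheme of $|\xi|$ on the nonsingular variety $X$ is the simple point $p$. But
then the zero scheme of $r$ general sections is nonsingular at $p$, a
contradiction.
\end{proof}

\section{The case of non-big bundles on $\piii$}\label{S:nonbig}

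In this section we prove Theorem~\ref{T:main} for $n=3$, by studying the fibres
of the rational map defined by $|\xi|$. Its first properties will also be needed
on $\pii$.

Let $E$ be nef and not big on $\p^n$, with $c_1=4$ and $V:=\tH^0(E)\neq0$. Let
$\sce$ be the image and $\scq$ the cokernel of
$\mathrm{ev}:V\otimes\sco_\p\ra E$, and let $\rho$ be the rank of $\sce$.
Consider the morphism $\phi$ from $X\setminus\Bs|\xi|$ to the space of lines in
$V^\ast$. The closure $W$ of its image is nondegenerate. The fibre of $\phi$ over
a point $[\lambda]$ is
\[
\{(x,\psi)\mid \psi\in E(x)^\ast,\ \psi\circ\mathrm{ev}(x)=\lambda\}.
\]
The part of it lying over a given $x\in\p^n$ is either empty or an affine space
of dimension $\dim\scq(x)$.

A general fibre of $\phi$ is nonsingular. Let $\Phi^\circ$ be any of its
connected components, $\Phi$ the closure of $\Phi^\circ$ in $X$, and
$Z:=\pi(\Phi)$. Then $Z$ meets the open set where $\scq$ is locally free, hence
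\[
\dim\Phi=\dim Z+r-\rho,\qquad m:=\dim W=\rho+n-1-\dim Z .
\]
On a resolution of the indeterminacy of $\phi$, the class $\xi$ is the sum of a
free class $\mu$ and an effective one, and $\mu^m$ is represented by a union of
general fibres. Since $\mu$, $\xi$ and $\eta$ are nef, it follows that
\begin{equation}\label{E:fibre}
0\leq\xi^i\eta^j\cdot\Phi\leq\xi^{m+i}\eta^j=s_{n-j}\quad
\text{for } i+j=\dim\Phi,\ j\leq n .
\end{equation}

\begin{lemma}\label{L:Z}
One has $\dim Z\geq1$. If $\dim Z\geq n-1$ then $\dim V\leq\rho+1$.
\end{lemma}

\begin{proof}
If $Z$ were a point, $\Phi$ would be a linear subspace of a fibre of $\pi$, and
\eqref{E:fibre} would give $s_n\geq1$.

Assume that $\dim Z\geq n-1$, so that $\dim W\leq\rho$. We show that $W$ is
linear. It is swept out by the $(\rho-1)$-planes $\Lambda_x$ corresponding to
$\sce(x)^\ast\subset V^\ast$, for $x$ general. If $\Lambda_x$ is constant, it
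equals $W$. If the $\Lambda_x$ form a family of dimension $\geq2$, infinitely
many of them pass through a general point of $W$. They lie in the tangent space
at that point, so this tangent space equals $W$.

Finally, suppose that they form a curve. This curve is rational, being dominated
by $\p^n$. Hence, outside codimension 2, $\sce$ is the pull-back of a non-trivial
globally generated bundle by a non-constant rational map to $\pj$. Then
$\tH^0(E(-1))\neq0$, contrary to Lemma~\ref{L:nef}(b).
\end{proof}

\begin{prop}\label{P:nonbig}
Let $E$ be a nef vector bundle on $\piii$ with $c_1=4$, $s_3=0$ and
$\tH^0(E^\ast)=0$. Then $E$ is globally generated. If $\tH^1(E)\neq0$, then $E$
is one of the bundles $E_0$ from Theorem~\emph{\ref{T:main}(ii)}.
\end{prop}

\begin{proof}
One has $\chi(E)=r+2$ and $\tH^3(E)=0$. Since $\tH^2(E(1))=0$, one also has
$\h^2(E)\leq\h^1(E_H(1))$ for any plane $H$.

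\step{Claim 1.} \emph{If $s_2=0$ then $\tH^1(E)=0$, $m=r$ and
$\Phi\cap\Bs|\xi|=\emptyset$.}

\vskip2mm\noindent
Indeed, $E_H$ is not big, so $\h^0(E_H)\leq r+1$ by Lemma~\ref{L:Z}. As
$\tH^2(E_H)=0$, \eqref{E:rr} gives $\h^1(E_H)\leq3$. Every non-zero linear form
on $H$ maps $\tH^1(E_H)$ onto $\tH^1(E_H(1))$, because $E$ is nef on lines. The
Bilinear map lemma gives $\h^1(E_H(1))\leq1$. Hence $\h^2(E)\leq 1$ and
$\dim V\geq r+1+\h^1(E)$.

$Z$ is not a curve, for otherwise \eqref{E:fibre} would give
$\deg Z=\xi^{r-\rho}\eta\cdot\Phi\leq s_2=0$. Lemma~\ref{L:Z} now shows that
$\rho=r$, $\dim V=r+1$ and $\tH^1(E)=0$. Since $W$ is nondegenerate and contains
the hyperplanes $\Lambda_x$, one has $m=r$. So $\Phi$ is a surface, and
$\xi(\xi+\eta)\cdot\Phi=0$ by \eqref{E:fibre}. As $\xi+\eta$ is ample, a section
of $\xi$ which is not identically zero on $\Phi$ has no zero on $\Phi$.

\step{Claim 2.} \emph{If $s_2>0$ then $m=r+1$, $\deg W\geq1+\h^1(E)$ and
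$\Phi\cap\Bs|\xi|=\emptyset$.}

\vskip2mm\noindent
Indeed, $E_H$ is big, so $\tH^1(E_H(1))=0$ and $\dim V=r+2+\h^1(E)$. By
Lemma~\ref{L:Z}, $Z$ is a curve. Let $\nu:\widetilde Z\ra Z$ be its
normalization. $\Phi$ is the birational image of the projectivization of a
quotient bundle $E'$ of $\nu^\ast E$, of rank $r-\rho+1$. By \eqref{E:fibre},
$\deg E'=0$. The map $V\ra\tH^0(E')$ has the form $v\mapsto\lambda(v)u$ with
$u\neq0$. Since $E'$ is nef of degree 0, the section $u$ vanishes nowhere.

It follows that $\Phi^\circ=\Phi\setminus\Bs|\xi|$ has a point over \emph{every}
$x\in Z$. Being a connected component of the fibre of $\phi$, it contains the
whole affine space lying over $x$. This space is a proper closed subset of the
irreducible variety $\Phi^\circ$, so $\dim\scq(x)\leq r-\rho$. Thus $\scq$ is
locally free of rank $r-\rho$ along $Z$, and $\nu^\ast\scq\simeq E'/u\sco$ has
degree 0.

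Suppose that $\rho<r$. Then $(\bigwedge^{r-\rho}\scq)^{\ast\ast}\simeq
\sco_\piii$, and the resulting morphism $\bigwedge^{r-\rho}E\ra\sco_\piii$
vanishes nowhere, by Lemma~\ref{L:nef}(c). It is decomposable at each point, so
it defines a quotient bundle of $E$ with $c_1=0$. This quotient is nef, hence
trivial on all lines, hence trivial. This contradicts $\tH^0(E^\ast)=0$.

So $\rho=r$ and $m=r+1$. Now $u$ generates the line bundle $E'$, hence
$\Phi=\Phi^\circ$. Finally, $\deg W\geq1+\mathrm{codim}\,W=1+\h^1(E)$.

\step{Claim 3.} \emph{The zero scheme $\Gamma\subset X$ of $m$ general sections
of $\xi$ has at most $1+\h^1(E)$ connected components.}

\vskip2mm\noindent
Indeed, let $\sck^\bullet$ be the Koszul complex of these sections, with
$\sck^{-j}=\binom{m}{j}\sco_X(-j\xi)$. It need not be a resolution of
$\sco_\Gamma$. Its cohomology sheaves are, however, supported on $\Gamma$, so in
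the derived category it is a direct sum of complexes indexed by the connected
components of $\Gamma$. The composite $\sco_X\ra\sck^\bullet\ra\sco_\Gamma$ sends
1 to 1, so each summand has non-zero hypercohomology $\mathbb H^0$. The number of
components is therefore at most
\[
\dim\mathbb H^0(\sck^\bullet)\leq
{\textstyle\sum_{j=0}^m\binom{m}{j}}\,\h^j(\sco_X(-j\xi)).
\]
The term with $j=0$ is 1, and the terms with $0<j<r$ vanish. Since $K_X=-r\xi$,
Serre duality gives $\h^r(\sco_X(-r\xi))=\h^2(\sco_X)=0$ and
$\h^{r+1}(\sco_X(-(r+1)\xi))=\h^1(E)$. This proves the claim.

\vskip2mm

By Claims 1 and 2, $\Gamma$ is the disjoint union of $\Bs|\xi|$ and of $\deg W$
general fibres of $\phi$, these fibres are closed in $X$, and
$\deg W\geq1+\h^1(E)$. Claim 3 forces $\Bs|\xi|=\emptyset$.

Assume now that $\tH^1(E)\neq0$. Then $m=r+1$ and $\Gamma$ is a disjoint union
of at least two nonsingular curves, which are elliptic by adjunction. The fibres
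of $\Gamma\ra\piii$ are linear spaces, so $\pi$ maps $\Gamma$ isomorphically onto
the degeneracy scheme of $(r+1)\sco_\piii\ra E$. This curve is cut out by
quartics and has degree $s_2=8-c_3/8\leq8$. If one component were a plane cubic,
its plane would contain a 5-secant line, as in \cite[Lemma~4.1]{acm}. Hence
$s_2=8$, $c_2=8$ and $c_3=0$.

Since $\tH^0(E(-1))=0$, \cite[Lemma~1.2 and Prop.~6.3]{acm} show that $E$ is a
quotient, by a trivial subbundle, either of the kernel of an epimorphism
$4\sco_\piii(2)\ra\sco_\piii(4)$ or of a globally generated bundle $F(2)$, with
$F$ a 4-instanton. In the second case $\tH^1(E)=0$, by
\cite[Remark~6.4]{acm}. In the first case the trivial subbundle has rank
$\leq1$, because $c_2\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} for $n=3$]
A bundle as in (ii) is nef, being an extension of nef bundles. It is not globally
generated, since otherwise the sequence would split.

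Conversely, let $E$ be nef. By Lemma~\ref{L:nef}(c) and $\tH^1(\sco_\piii)=0$,
there is an exact sequence $0\ra E_0\ra E\ra t\sco_\piii\ra0$ with $E_0$ nef and
$\tH^0(E_0^\ast)=0$. By Propositions~\ref{P:big} and \ref{P:nonbig}, $E_0$ is
globally generated. If the sequence splits, we are in case (i). Otherwise
$\tH^1(E_0)\neq0$, so $E_0$ is not big by Lemma~\ref{L:nef}(a), and
Proposition~\ref{P:nonbig} gives (ii).
\end{proof}

\section{The case $n\geq4$}\label{S:n4}

For $n\geq4$ the manifold $X$ is Fano and $\tH^i(E)=0$ for $i>0$. The essential
case is $n=4$, where sections need not lift from hyperplanes.

\begin{proof}[Proof of Theorem~\ref{T:main} for $n\geq4$]
Let $E$ be nef. We show that it is globally generated.

\step{Case 1.} $n=4$ \emph{and} $s_3>0$.

\vskip2mm\noindent
For every hyperplane $H$ the bundle $E_H$ is big. So it is globally generated, by
Proposition~\ref{P:big}, and $\tH^i(E_H)=0$ for $i>0$. Hence $\tH^i(E(-1))=0$ for
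$i\geq2$.

We assert that $\h^1(E(-1))\leq2$. If $s_4>0$, then $\tH^1(E(-1))=0$ by
Lemma~\ref{L:nef}(a). If $s_4=0$, then $8c_3-c_4\geq0$ gives
$256-48c_2+c_2^2\leq0$, so $7\leq c_2\leq16$. Moreover $\tH^0(E(-1))=0$, and
\eqref{E:rr} yields
\[
12\,\h^1(E(-1))=(12-c_2)(13-c_2)-s_3\leq30 .
\]

Suppose that $E$ is not generated at a point $x$. Choose an epimorphism
$E\ra\sco_{\{x\}}$ killing all global sections, and let $\sce$ be its kernel.
Then $\h^1(\sce)=1$ and $\h^1(\sce(-1))\leq3$. Since $\dim S_1=5$, some non-zero
linear form induces the zero map $\tH^1(\sce(-1))\ra\tH^1(\sce)$. For the
corresponding hyperplane $H$ one gets $\tH^1(\sce_H)\neq0$. On the other hand,
$\sce_H\ra E_H$ has a kernel of finite length, and its image is $E_H$ or the
kernel of an epimorphism $E_H\ra\sco_{\{x\}}$. As $E_H$ is globally generated and
$\tH^1(E_H)=0$, it follows that $\tH^1(\sce_H)=0$, a contradiction.

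\step{Case 2.} $n=4$ \emph{and} $s_3=0$.

\vskip2mm\noindent
Then $s_4=0$ as well. By the base point free theorem, $\sco_X(\xi)=f^\ast A$,
where $f:X\ra Y$ satisfies $f_\ast\sco_X=\sco_Y$ and $A$ is an ample line bundle.
Since $\xi^{r+2}(\xi+\eta)=0$, one has $m:=\dim Y\leq r+1$. By Kodaira vanishing,
the polynomial $p(t):=\chi(\sco_X(t\xi))$ equals $\h^0(A^{\otimes t})$ for
$t\geq0$. So $p(0)=1$ and the leading term of $p$ is $A^mt^m/m!$. Moreover
$p(-j)=0$ for $0<j<r$, and $p(-r)=\pm\chi(\sco_\piv(-4))=0$. Therefore either
\[
m=r,\ \ p(t)=\binom{t+r}{r},\quad\text{or}\quad
m=r+1,\ \ p(t)=\binom{t+r}{r}\Bigl(1+\frac{A^m}{r+1}\,t\Bigr).
\]
In both cases $\h^0(A)=m+A^m$, and Remark~\ref{R:tools}(d) applies.

\step{Case 3.} $n\geq5$.

\vskip2mm\noindent
Here $\tH^1(E(-1))=0$, so sections lift from every hyperplane, and we conclude by
induction on $n$.
\end{proof}

\section{The case of 4-instantons}\label{S:inst}

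In this section $F$ is a 4-instanton \emph{without jumping lines of order
$\geq3$}. We do not assume that $E:=F(2)$ is nef, and we determine the cokernel
of its evaluation morphism.

Put $V:=\tH^0(E)$ and $M:=\tH^1_\ast(F)$. Recall from \cite[Remark~4.7]{acm} that
$F$ is the cohomology of a monad
\[
4\sco_\piii(-1)\lra10\sco_\piii\overset{\alpha}{\lra}4\sco_\piii(1),
\]
that $\tH^2(F(l))=0$ for $l\geq-2$, and that $M_l=0$ unless $-1\leq l\leq2$. By
Riemann-Roch,
\[
\dim M_{-1}=4,\quad\dim M_0=6,\quad\dim M_1=4+\h^0(F(1)),\quad
\dim V=4+\dim M_2 .
\]
Our hypothesis says that $\tH^1(F_L(1))=0$ for every line $L$.

\begin{lemma}\label{L:planes}
For every plane $H$, the bundle $E_H$ is globally generated, $\tH^1(E_H)=0$ and
$\tH^0(F_H(-1))=0$.
\end{lemma}

\begin{proof}
The last assertion follows from $\tH^0(F(-1))=0$ and $M_{-2}=0$. If
$\tH^0(F_H)=0$ then $\h^1(F_H)=2$. Every non-zero linear form on $H$ maps
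$\tH^1(F_H)$ onto $\tH^1(F_H(1))$, so the latter space vanishes by the Bilinear
map lemma, and $E_H$ is 0-regular. Otherwise $F_H$ is an extension of
$\sci_{Z,H}$ by $\sco_H$, with $Z$ of length 4. No line meets $Z$ in length
$\geq3$, so $Z$ is the complete intersection of two conics. The lemma follows.
\end{proof}

The multiple lines appearing in the next proof were studied by N\"u{\ss}ler and
Trautmann \cite{nt}. We derive the little we need directly.

\begin{lemma}\label{L:h0}
$\tH^0(F(1))=0$.
\end{lemma}

\begin{proof}
A non-zero section of $F(1)$ gives an exact sequence
$0\ra\sco_\piii(-1)\ra F\ra\sci_Y(1)\ra0$, with $Y$ a curve of degree 5. It shows
that $\sco_Y(-1)$ is acyclic. We may assume that $Y$ misses the line $X_0=X_1=0$.
The direct image of $\sco_Y$ under $(X_0:X_1):Y\ra\pj$ is then a trivial bundle.
Hence $Y\simeq\pj\times\mathrm{Spec}\,R$, where $R:=\tH^0(\sco_Y)$ has dimension
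5, and $\tH^0(\sco_Y(1))=RX_0\oplus RX_1$.

Taking determinants defines a linear map $\bigwedge^2S_1\ra R$. Fix an ideal
$J\subset R$ with $\dim_kJ=1$. The kernel of $\bigwedge^2S_1\ra R/J$ has
dimension $\geq2$, so it contains some $h_1\wedge h_2\neq0$. Let $\delta\in J$ be
the determinant of $(h_1,h_2)$ and $L$ the line $h_1=h_2=0$. Then
$\dim_kR/(\delta)\geq4$.

If $L\not\subset Y$, the matrix of $(h_1,h_2)$ has an invertible entry at each
maximal ideal of $R$. Hence $L\cap Y\simeq\mathrm{Spec}\,R/(\delta)$, and $L$ is
a jumping line of order $\geq3$, which is excluded.

So $L$ is the component of $Y_{\mathrm{red}}$ given by a maximal ideal $\fm$. The
other components miss $L$, hence $R/(\delta)=R_\fm/(\delta)$. As $h_1,h_2$
generate the ideal of $L$ in $Y$, they define an epimorphism
$2\sco_L(-1)\ra(\fm/\fm^2)\otimes\sco_L$. Thus $\dim\fm/\fm^2\leq1$, so $\fm
R_\fm$ is generated by an element $t\neq 0$, and the matrix of $(h_1,h_2)$ over
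$R_\fm$ is $t$ times an invertible matrix. Then $\dim_kR/(\delta)=2$, a
contradiction.
\end{proof}

Let $D$ be the graded $S$-module dual to $M$, with $D_j:=(M_{2-j})^\ast$. It
lives in degrees $0,\ldots,3$, and $D_1$, $D_2$, $D_3$ have dimensions 4, 6, 4.
We write $\Tor_i(-)$ for $\Tor_i^S(-,k)$.

\begin{lemma}\label{L:D}
\emph{(a)} The socle of $D$ is $D_3$, and $\Tor_3(D)_j=0$ for $j\leq5$.

\emph{(b)} $D_3=S_1D_2$ and $\Tor_1(D)_4=0$.

\emph{(c)} $\dim S_1u\geq3$ for every $0\neq u\in D_1$.
\end{lemma}

\begin{proof}
The Koszul complex is selfdual, so $\Tor_i(D)_j$ is dual to
$\Tor_{4-i}(M)_{6-j}$. The presentation $10S\ra4S(1)\ra M\ra0$ gives (a).

The second syzygy module $\tH^0_\ast(\Ker\alpha)$ of $M$ is an extension of
$\tH^0_\ast(F)$ by $4S(-1)$, and $\tH^0_\ast(F)$ lives in degrees $\geq2$ by
Lemma~\ref{L:h0}. So $\Tor_4(M)_3=0$ and $\Tor_3(M)_2=0$, which is (b).

For any line $L=\{h_1=h_2=0\}$ one has $\tH^2(F(-1))=0$ and $\tH^1(F_L(1))=0$,
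hence $M_1=h_1M_0+h_2M_0$. So $u$ is not killed by two independent linear forms,
which is (c).
\end{proof}

\begin{lemma}\label{L:h1}
$\tH^1(E)=0$, hence $\dim V=4$.
\end{lemma}

\begin{proof}
Suppose that $D_0\neq0$. By Lemma~\ref{L:planes}, every non-zero linear form maps
$D_0$ injectively into $D_1$. By the Bilinear map lemma, $D_0=k\lambda$ and
$D_1=S_1\lambda$. Put $A:=S\lambda\simeq S/I$. Then $I_1=0$ and
$m:=\dim I_2\geq4$. As $D/A$ lives in degrees $\geq2$, one has $\Tor_4(D/A)_j=0$
for $j\leq5$. Hence $\Tor_3(A)_j=0$ for $j\leq5$. So, in the minimal free
resolution $\cdots\ra L_2\ra L_1\ra S$ of $A$, the map $L_2\ra L_1$ is injective
in degrees $\leq5$.

\step{Claim.} \emph{The space $R:=(L_2)_3=\Ker(S_1\otimes I_2\ra S_3)$ is zero.}

\vskip2mm\noindent
Indeed, let $z=\sum_{i=1}^\rho\ell_i\otimes q_i\in R$ be a non-zero tensor of
rank $\rho$. Clearly $\rho\neq1$. If $\rho=2$ then $q_1=\ell_2h$ and
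$q_2=-\ell_1h$ for a linear form $h$, and $h\lambda$ contradicts
Lemma~\ref{L:D}(c). So $\rho\geq3$.

For $q\in I_2$, let $\kappa_i(q)\in(L_2)_4$ be the element mapping to the Koszul
relation $q\otimes q_i-q_i\otimes q$. By injectivity in degree 5,
\[
{\textstyle\sum_{i=1}^\rho}\,\ell_i\,\kappa_i(q)=qz\quad\text{in }L_2 .
\]
Compare coefficients in a homogeneous basis of $L_2$ containing $z$. The
coefficient of $z$ gives
\begin{equation}\label{E:I2}
I_2\subset(\ell_1,\ldots,\ell_\rho).
\end{equation}
The coefficients of the basis elements of degree 4 give $\kappa_i(q)\in S_1R$,
since the $\ell_i$ are independent. The elements $\kappa_1(q)$, $q\in I_2$,
generate a module of rank $\geq m-1$, hence $\dim R\geq m-1$.

The tensors of rank $\leq3$ have codimension $m-3$ in $S_1\otimes I_2$, so we may
choose $z$ with $\rho=3$. Then $q_1,q_2,q_3$ are the signed minors of a
$2\times3$ matrix of linear forms with first row $(\ell_1,\ell_2,\ell_3)$. Each
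non-trivial combination of its rows gives a non-zero element of $R$, so it has
independent entries. By Remark~\ref{R:tools}(f), and by \eqref{E:I2} applied to
all these elements, $I_2$ vanishes on a twisted cubic. This contradicts $m\geq4$
and proves the claim.

\vskip2mm

By Lemma~\ref{L:D}(a), $A_3\neq0$. So $4m\leq\dim I_3<20$ and $m=4$. Then
$A_2=D_2$, hence $A=D$ by Lemma~\ref{L:D}(b), and $I_3=S_1I_2$ for dimensional
reasons. As $D_4=0$ and $\Tor_1(D)_4=0$, one gets $S_4=S_2I_2$. But the Koszul
relations give $\dim S_2I_2\leq40-6<35=\dim S_4$, a contradiction.
\end{proof}

Define $K$ and $\scq$ by the exact sequence
\begin{equation}\label{E:ev}
0\lra K\lra V\otimes\sco_\piii\overset{\mathrm{ev}}{\lra}E\lra\scq\lra0 .
\end{equation}
Since $\tH^0(E(-1))=0$, one has $s\wedge s'\neq0$ in $S_4$ whenever $s,s'\in V$
are linearly independent.

\begin{lemma}\label{L:dim}
$\dim\mathrm{Supp}\,\scq\leq1$.
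\end{lemma}

\begin{proof}
The kernel of $\bigwedge^2V\ra S_4$ contains no non-zero decomposable element, so
its image has dimension $\geq5$. Hence the greatest common divisor $g$ of the
forms $s\wedge s'$ has degree $\leq2$. We have to show that $g$ is constant.

\step{Case 1.} \emph{$g$ vanishes on a plane $H$.}

\vskip2mm\noindent
Then $V$ injects into the space of sections of an invertible subsheaf $\sco_H(a)$
of $E_H$. One has $a\geq2$ because $\dim V=4$, and $a\leq2$ by
Lemma~\ref{L:planes}. So $V\subset\tH^0(\sco_H(2))\sigma$ for some
$\sigma\in\tH^0(F_H)$. Let $\zeta\in M_{-1}$ be the image of $\sigma$ under the
connecting map. The kernel of $\tH^0(F_H(l))\ra M_{l-1}$ is the image of
$\tH^0(F(l))$, hence $\dim S_1\zeta=3$ and $\dim S_2\zeta=2$.

The annihilators $U\subset D_1$ of $S_2\zeta$ and $U'\subset D_2$ of $S_1\zeta$
have dimensions 2 and 3, and $S_1U\subset U'$. By Lemma~\ref{L:D}(c), $S_1u=U'$
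for every $0\neq u\in U$. So no non-zero linear function on $U'$ pulls back to a
decomposable one on $S_1\otimes U$. This means that the 5-dimensional kernel of
$S_1\otimes U\ra U'$ defines an \emph{epimorphism}
$5\sco_\piii\ra U\otimes\sco_\piii(1)$. For any such epimorphism the map
$5S_1\ra U\otimes S_2$ is onto; see Claims 2.3 and 2.4 in the proof of
\cite[Prop.~5.1]{acm}. Hence $S_1U'=S_2U=0$, contrary to Lemma~\ref{L:D}(a).

\step{Case 2.} \emph{$g$ defines an irreducible quadric $\Sigma$.}

\vskip2mm\noindent
Let $H$ be a general plane. The restriction of $\scq$ to the conic
$\Gamma:=H\cap\Sigma$, modulo torsion, is a line bundle of some degree $t$. The
kernel $E'$ of the epimorphism from $E_H$ to this line bundle has $c_1(E')=2$ and
$c_2(E')=t$, and $V$ generates $E'$ outside a finite set. So a general element of
$V$, viewed as a section of $E'$, vanishes on a scheme of length $t$ that lies on
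a net of conics without fixed component. Hence $t\leq3$.

On the minimal resolution of $\Sigma$, let $\scl$ be the saturation, in the
pull-back of $E$, of the subsheaf generated by $V$. It is a line bundle with
$\scl\cdot\Gamma=8-t\geq5$. Since $\tH^0(F)=0$ and $M_{-2}=0$, one has
$\tH^0(F_\Sigma)=0$, hence $\tH^0(\scl(-2))=0$.

If $\Sigma$ is nonsingular, write $\scl=\sco_\Sigma(a,b)$ with $a\geq b$. Then
$b\leq1$ and $a\geq5-b\geq4$. One has $E_\Sigma/\scl\simeq\sci_{Z,\Sigma}(4-a,4-b)$
with $Z$ finite. As $E$ is nef on all lines, $a=4$ and $Z=\emptyset$, hence $b=1$.
This gives $c_2(E_\Sigma)=12$, whereas $c_2(E_\Sigma)=16$.

If $\Sigma$ is a cone, write $\scl=\sco(aC_0+bf)$, with $C_0$ the exceptional
curve and $f$ a ruling, so that $\Gamma\sim C_0+2f$. Then $b\geq5$. Since $E$ is
trivial on $C_0$, one has $b-2a=\scl\cdot C_0\leq0$, so $a\geq3$. Thus
$\scl(-2)=\sco((a-2)C_0+(b-4)f)$ has a non-zero section, a contradiction.
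\end{proof}

Let $e\geq0$ be the \emph{multiplicity} of $\scq$, that is, the coefficient of
$l$ in $\chi(\scq(l))$.

\begin{lemma}\label{L:acyclic}
$K$ is locally free, $K$ and $\scq$ are acyclic, and $c_2(K(2))=4-e$.
\end{lemma}

\begin{proof}
$K$ is reflexive of rank 2, with $c_1(K)=-4$ and $c_2(K)=8-e$. From \eqref{E:ev},
$\tH^0(K)=\tH^1(K)=0$. Since $K^\ast(-4)\simeq K$, Serre duality gives
$\tH^3(K)=0$. By Lemma~\ref{L:h1}, $\tH^i(\scq)\simeq\tH^{i+2}(K)$ for $i=0,1$.

Let $\tau$ be the length of the largest subsheaf of $\scq$ with finite support.
It is the length of $\sce xt^3(\scq,\sco_\piii)\simeq\sce xt^1(K,\sco_\piii)$, so
$\tau=c_3(K)$ by \cite[Prop.~2.6]{ha}. By Riemann-Roch,
\[
\tau\leq\h^0(\scq)=\h^2(K)=\chi(K)=\tau/2 .
\]
Hence $\tau=0$ and $\h^2(K)=0$.
\end{proof}

If $\scq\neq0$, it is thus pure of dimension 1. So is
$\scq^\vee:=\sce xt^2(\scq,\sco_\piii)$, which has the same annihilator and the
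same multiplicity. By Serre duality, $\scq^\vee(-4)$ is acyclic. Dualizing
\eqref{E:ev} one gets an exact sequence
\begin{equation}\label{E:dual}
0\lra E^\ast\lra V^\ast\otimes\sco_\piii\lra K^\ast\lra\scq^\vee\lra0 .
\end{equation}

\begin{prop}\label{P:coker}
If $\scq\neq0$, then $\scq$ is the line bundle of degree $-1$ on a twisted cubic
and $K(2)$ is a nullcorrelation bundle.
\end{prop}

\begin{proof}
By Remark~\ref{R:tools}(e), $e\leq5$. Let $\scm$ be a non-zero acyclic quotient
of $\scq$ of minimal multiplicity $e_0$. The image of an endomorphism of $\scm$
is acyclic, so every non-zero endomorphism is bijective, and
$\mathrm{End}(\scm)=k$. The annihilator of $\scm$ therefore defines a locally
Cohen-Macaulay curve $C$ with $\tH^0(\sco_C)=k$. Let $d$ be its degree.

Let $p:C\ra\pj$ be a general projection. At the generic point of $\pj$, the
algebra $p_\ast\sco_C$ is generated by two commuting $e_0\times e_0$ matrices. By
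Gerstenhaber's theorem \cite{ge}, such an algebra has dimension $\leq e_0$. So
$d\leq e_0\leq e$. Moreover,
$p_\ast\sco_C\simeq\sco_\pj\oplus\bigoplus_{i=1}^{d-1}\sco_\pj(-a_i)$ with
$a_i\geq1$, hence
\begin{equation}\label{E:C}
\h^0(\sco_C(l))\leq dl+1\ \text{ for }l\geq0,\qquad\h^1(\sco_C(-1))\geq d-1 .
\end{equation}
Since $\tH^0(\scm)=0$, Lemma~\ref{L:planes} shows that $C$ lies in no plane. So
$d\geq3$, by \eqref{E:C}.

\step{Claim 1.} $e\neq5$.

\vskip2mm\noindent
Indeed, otherwise $K^\ast\simeq\sco_\piii(1)\oplus\sco_\piii(3)$. The component
$V^\ast\otimes\sco_\piii\ra\sco_\piii(1)$ corresponds to a linear relation among
the sections of $E$. It involves at least three independent linear forms, because
$s\wedge s'\neq0$ for independent $s,s'$. So the image $\sco_Z(3)$ of
$\sco_\piii(3)$ has colength $\leq1$ in $\scq^\vee$. As $\scq^\vee(-4)$ is
acyclic, $\h^1(\sco_Z(-1))\leq1$. As $\scq^\vee$ is pure, $\sci_Z$ annihilates it,
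so $C\subset Z$. Hence $\h^1(\sco_C(-1))\leq1$, contrary to \eqref{E:C}.

\step{Claim 2.} \emph{If $e=4$, no non-zero quadratic form $q$ annihilates
$\scq$.}

\vskip2mm\noindent
Indeed, in this case $K^\ast\simeq2\sco_\piii(2)$. Since $\tH^1(E^\ast)=0$,
\eqref{E:dual} identifies $V^\ast$ with the kernel of
$\tH^0(K^\ast)\ra\tH^0(\scq^\vee)$. This kernel would contain $(q,0)$ and $(0,q)$.
So $\scq^\vee$ would be the cokernel of a morphism
$2\sco_\Sigma\ra2\sco_\Sigma(2)$ on the quadric $\Sigma=\{q=0\}$. This morphism
is bijective at the generic points of $\Sigma$, hence injective. Its cokernel
then has multiplicity 8, not 4.

\step{Claim 3.} \emph{$C$ is a twisted cubic.}

\vskip2mm\noindent
Indeed, if $d=4$ then $e=4$, $\scm=\scq$ and $\h^0(\sco_C(2))\leq9$, contrary to
Claim 2. So $d=3$, $\h^0(\sco_C(1))=4$ and $a_1=a_2=1$. Then $\sci_C$ is 2-regular
and $\tH^1_\ast(\sci_C)=0$. Hence the ideal of $C$ is generated by three
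independent quadrics, the minors of a $2\times3$ matrix of linear forms.

If Remark~\ref{R:tools}(f) does not apply, we may assume that the rows of this
matrix are $(x_1,x_2,h)$ and $(y_1,y_2,0)$. Let $H$ be the plane $h=0$ and $L$ the
line $y_1=y_2=0$. The kernel of $\sco_C\ra\sco_{C\cap H}$ is a non-zero pure
1-dimensional quotient of $\sco_L(-1)$, so it is $\sco_L(-1)$. Since
$\tH^1(E_L(-1))=0$, the sections of $E_{C\cap H}$ lift to $E_C$. By
Lemma~\ref{L:planes}, $E_C$ is then generated by global sections at the points of
$C\cap H\neq\emptyset$. This contradicts $\tH^0(\scm)=0$.

\vskip2mm

Being acyclic and simple, $\scm$ is the line bundle of degree $-1$ on $C$. Suppose
that $e=4$. The kernel of $\scq\ra\scm$ is then $\sco_L(-1)$ for some line $L$. If
$L\cap C=\emptyset$, then $\sco_L(-1)$ is a quotient of $E$, which is excluded. If
$L$ meets $C$, some quadric contains $C\cup L$. Its equation annihilates the pure
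sheaf $\scq$, contrary to Claim 2. So $e=3$, $\scq=\scm$, and $K(2)$ is a
1-instanton.
\end{proof}

\section{The 4-instantons with a jumping twisted cubic}\label{S:cubic}

We now show that the situation of Proposition~\ref{P:coker} occurs, by reading
the sequence \eqref{E:dual} backwards.

Consider a triple $(N,C,\e)$, where $N$ is a nullcorrelation bundle, $C$ is a
twisted cubic, and $\e$ is an epimorphism, taken up to a scalar, from $N(2)$ to
the line bundle $\scl$ of degree 11 on $C$. Put $\scp:=\Ker\e$. The sheaves
$\scp(-2)$ are among the elementary transforms of instantons studied in \cite{gj}
and \cite{jmt}. The point here is that $\scp$ can be globally generated.

By a \emph{secant} of $C$ we mean a line $L$ such that $L\cap C$ has length 2. We
call the triple \emph{admissible} if there is no secant $L$ with
$N_L(2)\simeq\sco_L(3)\oplus\sco_L(1)$ such that $\e$ vanishes on the restriction
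of $\sco_L(3)$ to $L\cap C$.

\begin{lemma}\label{L:adm}
For fixed $N$ and $C$ one has $\dim\mathrm{Hom}(N(2),\scl)=12$, and a general
element of this space gives an admissible triple.
\end{lemma}

\begin{proof}
$N(1)$ is globally generated, so $N_C\simeq\sco_\pj(a)\oplus\sco_\pj(-a)$ with
$0\leq a\leq3$. The space in question is
$\tH^0(\sco_\pj(5-a)\oplus\sco_\pj(5+a))$, and its general element is an
epimorphism. Its restriction to any divisor of degree 2 is onto. So each secant
that is a jumping line of $N$ excludes a linear subspace of codimension 2. These
secants form a family of dimension $\leq1$: the jumping lines of $N$ form a
hyperplane section of the Pl\"ucker quadric, while the secants of $C$ form a
Veronese surface spanning $\p^5$.
\end{proof}

\begin{prop}\label{P:exist}
$\scp$ is globally generated if and only if the triple is admissible. In this
case $\h^0(\scp)=4$.
\end{prop}

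\begin{proof}
A secant $L$ violating admissibility gives a non-zero morphism
$\scp\ra\sco_L(-1)$, so the condition is necessary.

Assume that it holds. Let $\sigma:B\ra\piii$ be the blow-up of $C$, with
exceptional divisor $\Theta$. The quadrics through $C$ define a $\pj$-bundle
$\beta:B\ra\pii=\mathrm{Sym}^2C$ whose fibres are the secants of $C$, and
$\beta^\ast\sco_\pii(1)=\sigma^\ast\sco_\piii(2)\otimes\sco_B(-\Theta)$. Moreover
$\Theta\simeq C\times C$, with $\sigma$ inducing the first projection $p_1$ and
$\beta$ the quotient map.

Let $P$ be the kernel of $\sigma^\ast N(2)\ra p_1^\ast\scl$. It is a vector bundle
with $\sigma_\ast P=\scp$. The kernel of $N_C(2)\ra\scl$ has degree 1, so there is
an exact sequence
\[
0\lra\sigma^\ast N\otimes\beta^\ast\sco_\pii(1)\lra P\lra
p_1^\ast\sco_\pj(1)\lra0 .
\]
The sequence $0\ra\sco_\piii(-1)\ra\Omega_\piii(1)\ra N\ra0$ shows that
$\tH^1(N_L)=0$ and identifies $\tH^0(N_L)$ with the space of linear forms
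vanishing on $L$. For a secant $L$, these are the binary cubics divisible by the
equation of $L\cap C$. Hence $R^1\beta_\ast\sigma^\ast N=0$ and
$\beta_\ast\sigma^\ast N\simeq2\sco_\pii(-1)$. Also
$\beta_\ast p_1^\ast\sco_\pj(1)\simeq2\sco_\pii$, since $\tH^0(\sco_\pj(1))$
restricts isomorphically to each divisor of degree 2. It follows that
$R^1\beta_\ast P=0$ and $\beta_\ast P\simeq4\sco_\pii$. So $\h^0(\scp)=4$, and
$\tH^0(P)\ra\tH^0(P_L)$ is bijective for every fibre $L$ of $\beta$.

The bundle $P_L=\Ker(N_L(2)\ra\scl_{L\cap C})$ has degree 2. By admissibility it
does not contain $\sco_L(3)$, so it is globally generated. Thus $P$ is globally
generated, and $\scp$ is generated outside $C$. Near a point $x\in C$ one has
$\scp\simeq\sco\oplus\sci_C$. So $\dim\scp(x)=3$, and $P$ restricts to
$\sco_\pj\oplus\sco_\pj(1)$ on $\sigma^{-1}(x)$. This restriction is generated by
the image of $\tH^0(\scp)\ra\scp(x)$, and it cannot be generated by two sections.
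Hence $\tH^0(\scp)\ra\scp(x)$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inst}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear. If $F$ has
no jumping line of order $\geq3$, Lemmata~\ref{L:h0} and \ref{L:h1} give the two
vanishings. By Proposition~\ref{P:coker}, either $F(2)$ is globally generated or
there is a sequence \eqref{E:special}. In the latter case the support of $\scm$ is
a jumping twisted cubic of order 7. This proves (iii) $\Rightarrow$ (i).

Take an admissible triple. Since $\scp$ has local projective dimension $\leq1$,
the kernel of the epimorphism $\tH^0(\scp)\otimes\sco_\piii\ra\scp$ is a rank 2
vector bundle, which we write as $F(-2)$. From $c_1(\scp)=4$ and $c_2(\scp)=8$ one
gets $c_1(F)=0$ and $c_2(F)=4$. Since $\h^0(N(2))=16$, $\h^0(\scl)=12$ and
$\h^0(\scp)=4$, the higher cohomology of $\scp$ vanishes. So $F(-2)$ is acyclic,
and $F$ is a 4-instanton by Remark~\ref{R:tools}(e). Dualizing, one gets
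\eqref{E:special}. In particular $F(2)$ is generated outside $C$, so $F$ has no
jumping line of order $\geq3$.

Conversely, if $F$ admits a sequence \eqref{E:special}, then this sequence is
\eqref{E:ev}, by Lemma~\ref{L:h1}. Its dual \eqref{E:dual} determines a triple,
which is admissible by Proposition~\ref{P:exist}. The two constructions are
mutually inverse. By Lemma~\ref{L:adm}, the admissible triples form a dense open
subset of a $\p^{11}$-bundle over the product of the irreducible varieties of
nullcorrelation bundles and of twisted cubics. Its dimension is $5+12+11=28$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:octic}]
The conditions are necessary by B\'ezout's theorem. Conversely, Serre's
construction applied to the curve $Y$ gives an exact sequence
$0\ra\sco_\piii\ra F(2)\ra\sci_Y(4)\ra0$. Since $Y$ is connected, $F(-2)$ is
acyclic, so $F$ is a 4-instanton. Let $C$ be a line or a twisted cubic and $j$ the
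length of $C\cap Y$. Then $F_C(2)$ is an extension of line bundles of degrees $j$
and $4\deg C-j$. So the hypothesis implies condition (iii) of
Theorem~\ref{T:inst}, and $\sci_Y(4)$ is globally generated.

Now take $F$ as in \eqref{E:special}. The variety of pairs $(x,[s])$ with
$s\in\tH^0(F(2))$ and $s(x)=0$ is the projectivization of $\scp$. As $\scp$ is
locally isomorphic to $\sco\oplus\sci_C$, this variety is singular only along a
curve. By generic smoothness, a general $s$ vanishes on a nonsingular curve $Y$.
This curve is elliptic of degree 8, and it is connected because $\tH^1(F(-2))=0$.
It has no 5-secant line, since $F(2)$ is nef on lines. On the other hand, $s$
restricts on $C$ to a non-zero section of $\sco_\pj(13)\subset F_C(2)$, so $C$ is
a 13-secant of $Y$.
\end{proof}

\end{document}
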